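# Landau's constant is strictly larger than the locally univalent Bloch constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landau's constant $L$ is the sharp constant in the lower bound for the hyperbolic distance of a plane domain in terms of its inradius. It is classical that $B_\infty\le L$, where $B_\infty$ is the locally univalent Bloch constant. We prove that $B_\infty<L$. In particular, the universal covering of the plane punctured at the hexagonal lattice is not extremal for $B_\infty$. We also prove that the complement of every extremal domain for $L$ has length zero, and that no extremal function for Bloch's constant has a cocompact group of symmetries.

## 1. Introduction

Let $\lambda_\Omega$ and $h_\Omega$ be the hyperbolic density and distance of a plane domain $\Omega$, normalized by $\lambda_{\mathbb D}(z)=1/(1-|z|^2)$. Sugawa, Vuorinen and Tanran Zhang [SVZ] ask for good bounds on $h_\Omega$ in terms of the position of the boundary. For punctured spheres they obtain bounds from the distance to the punctures and the Voronoi diagram, with constants that depend on the configuration.

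The classical sharp problem of this kind is Landau's [La]. Let $R(\Omega)$ be the supremum of the radii of the discs in $\Omega$. *Landau's constant* is
$$L=\inf_{\Omega,\ w\in\Omega}R(\Omega)\lambda_\Omega(w).$$
Equivalently, it is the best constant in $h_\Omega(w,w')\ge L|w-w'|/R(\Omega)$.

The corresponding problems for Riemann surfaces spread over the plane define the Bloch constants. For $f$ holomorphic in $\mathbb D$, put
$$v_f(z)=(1-|z|^2)|f'(z)|.$$
Let $b(f)$ be the supremum of the radii of the discs on which $f$ has an inverse branch. Let $\mathcal F_m$ consist of the nonconstant $f$ whose critical points all have local degree at least $m+1$. Thus $\mathcal F_\infty$ consists of the locally univalent functions. The constant $B_m$ is the largest number such that
$$B_m\,v_f(z)\le b(f)\qquad(f\in\mathcal F_m,\ z\in\mathbb D).\tag{1}$$
Here $B_1$ is *Bloch's constant* and $B_\infty$ is the *locally univalent Bloch constant*. Applying (1) to universal covering maps gives $B_\infty\le L$.

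### Previous results

The best previously known inequalities are
$$0.51<B_\infty\le L\le\frac{\Gamma(1/3)\Gamma(5/6)}{\Gamma(1/6)}=0.543258\ldots\tag{2}$$
The lower bound is due to Wikström [W], following Ahlfors [A], Peschl, Pommerenke [P1], Yanagihara [Y] and Chen–Shiba [CS]. The upper bound is due to Rademacher [R], who conjectured that it equals $L$. It comes from the plane punctured at the hexagonal lattice, and it was also the best upper bound for $B_\infty$. Baernstein and Vinson [BV] proved local minimality results for this example. It was not known whether the middle inequality in (2) is strict.

For finite $m$, the classical candidates are the conformal maps of the equilateral hyperbolic triangle with angles $\pi/(3m+3)$ onto a Euclidean equilateral triangle, continued by reflection (Ahlfors–Grunsky [AG] for $m=1$, Minda [M] in general). Teng Zhang [Z] recently proved that the candidate for $m=1$ is not extremal, disproving the Ahlfors–Grunsky conjecture.

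### New results

**Theorem A.** $B_\infty<L$. In particular, $B_\infty<\Gamma(1/3)\Gamma(5/6)/\Gamma(1/6)$.

All the lower bounds for $L$ cited above also hold for $B_\infty$. Theorem A shows that no argument valid for all locally univalent functions can determine $L$ or prove Rademacher's conjecture.

Call $\Omega$ *extremal* if $R(\Omega)\lambda_\Omega(w)=L$ for some $w\in\Omega$.

**Theorem B.** The complement of every extremal domain has one-dimensional Hausdorff measure zero. In particular, it is totally disconnected.

**Theorem C.** Let $1\le m<\infty$ and $f\in\mathcal F_m$. If the metric $|f'(z)||dz|$ is invariant under a cocompact Fuchsian group, then $b(f)>B_m\sup v_f$.

Theorem C contains Zhang's strict inequality and rules out the triangle maps for every finite $m$. It also shows that no other example with cocompact symmetry can replace the Ahlfors–Grunsky function.

The proofs give no numerical value for $L-B_\infty$, and Rademacher's conjecture for $L$ remains open.

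### Method

The basic mechanism comes from [Z]. There, one strip of equilateral triangles is sheared, which changes $b(f)$ only to second order. A boundary expansion then produces a maximum point of $v_f$ at which $v_f$ changes to first order. Lemma 1 below is a form of that expansion.

For Theorem A, the surface to be deformed covers an unknown domain with no a priori regularity. Two further ingredients deal with this:

- Theorem B, which is proved by deleting boundary points (§3);
- a strip deformation for arbitrary Delaunay triangulations, with bounds that survive degeneration of the triangles (§4).

Theorem A is proved in §5. In §6 a dimension count replaces the explicit strip and gives Theorem C.

## 2. Preliminaries

### Standard facts

**(H)** If hyperbolic domains $\Omega_n\ni0$ converge to a hyperbolic domain $\Omega\ni0$ in the sense of Carathéodory kernels, then the covering maps normalized by $f_n(0)=0$ and $f_n'(0)>0$ converge locally uniformly to that of $\Omega$ [Hej].

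**(P)** There is an absolute $c>0$ such that, if $a,b\in\mathbb C\setminus\Omega$, $w\in\Omega$ and $|w-a|\le|a-b|/2$, then
$$\lambda_\Omega(w)\ge\frac{c}{|w-a|\log\big(|a-b|/|w-a|\big)}.$$
This follows by comparison with $\mathbb C\setminus\{a,b\}$ [Hem].

**(Q)** Let $\Phi^\mu$ be the quasiconformal self-map of $\overline{\mathbb D}$ with Beltrami coefficient $\mu$ that fixes $0$ and $1$. For $\nu\in L^\infty(\mathbb D)$, let $X[\nu]=\partial_t\Phi^{t\nu}|_{t=0}$. The following hold by [AB].

- The field $X[\nu]$ is continuous on $\overline{\mathbb D}$, is tangent to $\partial\mathbb D$, and satisfies $X[\nu]_{\bar z}=\nu$.
- If $\|\nu\|_\infty\le K$ and $\|\mu_t-t\nu\|_\infty\le Kt^2$, then $\Phi^{\mu_t}=\mathrm{id}+tX[\nu]+O(t^2)$ uniformly, with constants depending only on $K$.
- If $\nu_n\to\nu$ weak-$*$ in $L^\infty$, then $X[\nu_n]\to X[\nu]$ uniformly.

### Strains

Suppose that $\mathbb D$ has a locally finite tiling by triangles, each mapped by $f$ bijectively onto a Euclidean triangle. We allow two cases: the vertices are the critical points of $f$, or all vertices are deleted, so that they are not points of $\mathbb D$. In the second case the dual graph is a tree.

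Let $r(T)$ be the radius of the smallest closed disc containing the Euclidean triangle $T$. It is the circumradius if $T$ is acute, and half the longest side otherwise. Then
$$b(f)\le\sup_T r(T).\tag{3}$$
Indeed, let $o$ be the centre of that disc, and write $w=\sum\theta_ia_i\in T$ as a convex combination of the vertices. We have $\sum\theta_i|a_i-w|^2\le\sum\theta_i|a_i-o|^2$, so some vertex is within $r(T)$ of $w$. The lifted segment to this vertex either ends at a critical point or leaves every compact subset of $\mathbb D$. This proves (3).

A *strain* $H$ is a uniformly bounded family of real quadratic forms
$$H(dw)=\alpha|dw|^2+\operatorname{Re}(\bar\beta\,dw^2),\qquad w=f(z),$$
one for each triangle, such that the two forms along an edge $e$ take the same value $x_e$ on its unit tangent. The three numbers $x_e$ determine the form on a triangle, and they can be prescribed freely.

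For small real $t$, the metric $|dw|^2+2tH$ turns each $T$ into a Euclidean triangle $T_t$, and these triangles still fit along their edges. The Beltrami coefficient of this metric on $\mathbb D$ is $t\nu+O(t^2)$, where $\nu=\beta\,\overline{f'}/f'$.

Let $T$ have circumradius $R$, sides $\ell_i$ and opposite angles $\theta_i$. From $R=\ell_1\ell_2\ell_3/(4\,\text{area})$ we get
$$\log\frac{R_t}{R}=\frac12\sum_i\log(1+2tx_i)-\frac12\log\det(I+2tH)=tD+O(t^2).\tag{4}$$
The error depends only on $\|H\|$, and not on the shape of $T$. Differentiating $\ell_i=2R\sin\theta_i$ and $\sum\theta_i=\pi$ gives
$$D=x_1\cot\theta_2\cot\theta_3+x_2\cot\theta_1\cot\theta_3+x_3\cot\theta_1\cot\theta_2.\tag{5}$$
The three coefficients in (5) sum to $1$.

A *displacement* for $H$ is a continuous function $\xi:\mathbb D\to\mathbb C$ that has the form $c+(\alpha+i\omega)w+\beta\bar w$ on each triangle, with $c\in\mathbb C$ and $\omega\in\mathbb R$. Such an expression extends uniquely across an edge. Hence a displacement always exists when the vertices are deleted. When they are present, it exists provided the angle sum at each vertex has zero first variation. It is unique up to adding a *rigid field* $c+i\omega w$. Since $\xi_{\bar z}=f'\nu$,
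$$\xi-f'X[\nu]\quad\text{is holomorphic in }\mathbb D.\tag{6}$$

### A rigidity lemma

Where a vector field $X$ is holomorphic, put
$$J(X)=\operatorname{Re}\Big(X'+\frac{2\bar zX}{1-|z|^2}\Big).$$
This is the rate at which $X$ expands the hyperbolic metric, so it is conformally invariant.

**Lemma 1.** Let $f$ be nonconstant and holomorphic in $\mathbb D$, let $\nu\in L^\infty(\mathbb D)$, and let $\xi$ be continuous with $\xi_{\bar z}=f'\nu$. Suppose that $\xi=0$ on $U=\mathbb D\cap D(\zeta,r)$, where $|\zeta|=1$. Suppose also that the zeros of $J(X[\nu])$ in $U$ accumulate at every point of $\partial\mathbb D\cap D(\zeta,r)$. Then $\xi=f'Y$, where $Y$ is continuous on $\overline{\mathbb D}$ and $Y_{\bar z}=\nu$.

*Proof.* The field $X=X[\nu]$ is holomorphic in $U$. Transfer it to the upper half-plane. It is then real on an interval and extends across that interval by reflection. Locally uniformly in $x$,
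$$J(X)(x+iy)=\operatorname{Re}X'-\frac{\operatorname{Im}X}{y}=-\frac{y^2}{3}X'''(x)+O(y^4).$$
Thus $X'''=0$ on the interval. So $X$ agrees on $U$ with an infinitesimal automorphism $X_0$ of $\mathbb D$. Put $Y=X-X_0$. The holomorphic function $\xi-f'Y$ vanishes on $U$, and therefore on $\mathbb D$. ∎

## 3. Extremal domains

Extremal domains exist. To see this, take $\Omega_k\ni0$ with $R(\Omega_k)=1$ and $\lambda_{\Omega_k}(0)\to L$. Every omitted point has another omitted point at distance between $2$ and $4$. By (P), $\operatorname{dist}(0,\partial\Omega_k)$ is therefore bounded below. A subsequence converges to a kernel $\Omega$ with $R(\Omega)\le1$, and $\lambda_\Omega(0)=L$ by (H).

Now let $\Omega$ be any extremal domain, normalized so that $R(\Omega)=1$ and $\lambda_\Omega(0)=L$. Write
$$A=\mathbb C\setminus\Omega,\qquad\delta=\operatorname{dist}(\cdot,A)\le1,\qquad\lambda=\lambda_\Omega.$$
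For a closed set $A'\subset A$ with $\delta'=\operatorname{dist}(\cdot,A')$ bounded, let $\lambda'$ be the hyperbolic density of the component of $\mathbb C\setminus A'$ containing $\Omega$. Put $p=\log(\lambda/\lambda')\ge0$ on $\Omega$. The definition of $L$ gives
$$p(0)\le\log\sup\delta'.\tag{7}$$

### Proof of Theorem B

**Step 1. Every non-isolated point $a$ of $\partial\Omega$ lies on the boundary of a unit disc contained in $\Omega$.**

Otherwise $\delta<1$ on $\overline{D(a,1)}$. Hence $\delta\le1-\kappa$ on $D(a,1+\kappa)$ for some $\kappa>0$. Let $A'=(A\setminus D(a,\kappa))\cup\{a\}$.

If $w$ has a nearest point of $A$ in $D(a,\kappa)$, then $w\in D(a,1+\kappa)$, and so $|w-a|<\delta(w)+\kappa\le1$. Thus $\delta'\le1$ everywhere. The domain has become strictly larger, so $p(0)>0$. This contradicts (7).

For the remaining steps, fix an open unit disc $V$ in the plane. Let $E$ be the set of non-isolated points of $\partial\Omega$ in the concentric closed disc of radius $1/4$.

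**Step 2. Let $\eta>0$. For all small $\tau>0$ there is a set $F\subset A\cap V$ with at most $\eta/\tau^2$ points such that $A'=(A\setminus V)\cup F$ satisfies $\log\sup\delta'\le\tau^2$.**

Let $Z_\kappa$ be the set of points within distance $1$ of $V$ at which $|\delta-\frac12|\le\kappa$. Since $|\nabla\delta|=1$ almost everywhere off $A$, the level set $\{\delta=\frac12\}$ has area zero. Fix $\kappa\in(0,\frac12)$ with $\operatorname{area}Z_\kappa\le\pi\eta/8$.

Consider the pairs $(w,a)$ with $a\in A\cap V$ and $|w-a|=\delta(w)\ge1-\kappa$. For $\tau\le\kappa$, choose a maximal family of such pairs whose midpoints $y=(w+a)/2$ are at mutual distance at least $\tau$. Since $\delta(y)=\delta(w)/2$, the disjoint discs $D(y,\tau/2)$ lie in $Z_\kappa$. So there are at most $\eta/(2\tau^2)$ chosen pairs.

Let $F$ consist of the points $a$ of the chosen pairs, together with a fixed finite $\kappa$-dense subset of $A\cap V$. For small $\tau$, the set $F$ has at most $\eta/\tau^2$ points.

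Now let $w\in\mathbb C$ have nearest point $a\in A$. If $a\notin V$ or $\delta(w)<1-\kappa$, then $\delta'(w)\le1$. Otherwise some chosen pair $(w',a')$ has $|y-y'|<\tau$. Since $|w'-a'|\le|w'-a|$,
$$|w-a'|^2-|w-a|^2\le2\langle w-w',a-a'\rangle\le\tfrac12|(w-w')+(a-a')|^2=2|y-y'|^2.$$
Hence $\delta'(w)^2\le1+2\tau^2$, as required.

**Step 3. There is $c>0$, depending only on $\Omega$ and $V$, with the following property. If $N\ge2$ points of $E$ are at distance at least $\varepsilon$ from each other and from $A'$, then $p(0)\ge cN\varepsilon^2$.**

Liouville's equation $\Delta\log\lambda=4\lambda^2$ gives
$$(-\Delta+8\lambda^2)p=4\lambda^2(2p-1+e^{-2p})\ge0.$$
Let $G>0$ be the minimal Green function of $-\Delta+8\lambda^2$ on $\Omega$ with pole at $0$. Since $p\ge0$, exhausting $\Omega$ by smooth subdomains yields
$$p(0)\ge4\int_{\{p\ge1\}}G\lambda^2.\tag{8}$$

Let $D(o,1)\subset\Omega$ have a point of $E$ on its boundary, and write $\rho=|w-o|$. On this disc $\lambda\le1/(1-\rho^2)$. The function $q=(\rho^{-1}-\rho)^2$ therefore satisfies
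$$\Delta q=4\rho^{-4}+4\ge8\rho^{-2}\ge8\lambda^2q,$$
and it vanishes at $\rho=1$. For all such discs, the circles $\rho=\frac12$ lie in one compact subset of $\Omega$, where $G$ is bounded below. The maximum principle gives
$$G\ge c_1(1-\rho)^2\qquad(\tfrac12\le\rho<1),\tag{9}$$
with $c_1>0$ independent of the disc.

Call the given points $a_1,\dots,a_N$. By Step 1, choose unit discs $D(o_i,1)\subset\Omega$ with $a_i$ on the boundary. Let $r_i\in[\varepsilon,\frac12]$ be the distance from $a_i$ to $A'\cup\{a_j:j\ne i\}$. For $0<\sigma\le1/10$, put
$$\Delta_i=D\big(a_i+2\sigma r_i(o_i-a_i),\ \sigma r_i\big).$$
These discs are disjoint, and $\lambda'\le1/\delta'\le2/r_i$ on $\Delta_i$.

There is a point of $A$ at distance exactly $r_i$ from $a_i$. So (P) gives $\lambda\ge6/r_i$ on $\Delta_i$, once $\sigma$ is a small enough absolute constant. Thus $p\ge1$ on $\Delta_i$. By (9), $G\ge c_1\sigma^2r_i^2$ there. Each $\Delta_i$ therefore contributes at least $cr_i^2\ge c\varepsilon^2$ to (8).

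**Step 4. Conclusion.**

Let $M(\varepsilon)$ be the largest number of points of $E$ at mutual distance at least $2\varepsilon$. Suppose that $M(\varepsilon)\ge d/\varepsilon$ for some $d>0$ and arbitrarily small $\varepsilon$.

Apply Step 2 with $\eta=cd^2/8$ and $\tau^2=cd\varepsilon/4$. Then $F$ has at most $d/(2\varepsilon)$ points. So at least $d/(2\varepsilon)$ of the separated points are at distance at least $\varepsilon$ from $A'$. Step 3 gives $p(0)\ge cd\varepsilon/2=2\tau^2$, whereas (7) gives $p(0)\le\tau^2$. This is a contradiction.

Hence $\varepsilon M(\varepsilon)\to0$, and $E$ has length zero. The disc $V$ was arbitrary and the isolated boundary points are countable, so $\partial\Omega$ has length zero. A closed set of length zero does not separate the plane. Therefore $A=\partial\Omega$. ∎

**Corollary 2.** Let $\Omega$ be extremal, with universal covering $f:\mathbb D\to\Omega$ and covering group $\Gamma$.

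1. Some disc in $\Omega$ has three points of $A$ on its boundary.
2. The limit set of $\Gamma$ is $\partial\mathbb D$.

*Proof.* (1) Let $S$ be a closed square of side $4$. The part of $A$ within distance $1$ of $S$ is compact and totally disconnected. Split it into finitely many disjoint compact sets $E_j$ of diameter at most $1$.

The closed sets $S_j=\{w\in S:\operatorname{dist}(w,E_j)=\delta(w)\}$ cover $S$ and have diameter at most $3$. By Lebesgue's covering theorem, some point lies in three of them. That point has three distinct nearest points in $A$.

(2) Suppose that a closed arc $I\subset\partial\mathbb D$ misses the limit set. The preimage under $f$ of a compact subset of $\Omega$ does not accumulate on $I$. So the cluster set of $f$ on $I$ is a connected subset of $A\cup\{\infty\}$, and hence a single point. Then $f$ has a constant boundary value on $I$, which is impossible. ∎

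## 4. A strip deformation with uniform bounds

**Lemma 3.** For $0<h_0\le1/10$ there are $K,t_0>0$ with the following property. Let Euclidean triangles of circumradius at most $1$ be glued along their sides in the pattern of a trivalent tree. Let one of them, $T^*$, have sides with $4h_0\le|e_0|\le|e_1|\le|e_2|$. Then there is a strain $H$ with $\|H\|\le K$ such that:

1. $H=0$ on all triangles beyond $e_0$;
2. $x_{e_1}=h_0\sqrt{1-h_1^2}/h_1$, where $h_1=|e_1|/2$;
3. $r(T_t)\le1+Kt^2$ for all triangles $T$ and all $|t|\le t_0$.

*Proof.* Implied constants depend only on $h_0$.

**Construction.** We build a strip of triangles joined along edges called *gates*. A gate $e$ of half-length $h$ carries a number $u$ with $|u|\le\min\{h_0,(h-h_0)_+\}$, and we set
$$x_e=u\,\frac{\sqrt{1-h^2}}{h}.$$
On all other edges $x_e=0$. Start with $u=h_0$ on $e_1$, and proceed in both directions by the following rule.

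Suppose that we enter a triangle $T$ through $e$, with $u\ne0$. The next gate $e'$ is a longest one of the other two sides; in $T^*$ we take $e'=e_2$. Let $h'$ be its half-length. Let $\theta,\theta',\varphi$ be the angles opposite $e$, $e'$ and the third side. Let $R$ be the circumradius and put $s=\sqrt{1-R^2}$.

Call $T$ *tight* if it is acute, $R\ge\frac12$, and $\varphi\ge s$. Define $u'$ by
$$|u'|=\min\{|u|,(h'-h_0)_+\},$$
reversing the sign of $u$ if $T$ is tight and keeping it otherwise. Stop if $u'=0$.

Properties 1 and 2 hold by construction. Below we write $x=x_e$ and $x'=x_{e'}$.

**The strain is bounded.** We have $h>h_0$ and $h'\ge h/2$. So $R$, $\sin\theta$ and $\sin\theta'$ are at least $h_0/2$. Consequently $|x|,|x'|\lesssim1$, $\varphi\le\pi-h_0$, and $\varphi\lesssim\sin\varphi$. We claim that
$$|x-x'|\lesssim\varphi.\tag{10}$$

Note that $h=R\sin\theta$ and $h'=R\sin(\theta+\varphi)$. Both $R\sin\vartheta$ and $\sqrt{1-R^2\sin^2\vartheta}$ are $1$-Lipschitz in $\vartheta$. If $T$ is not tight, then also $|u-u'|\le|h-h'|\le\varphi$, and (10) follows.

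For every acute $T$ we have $0<\cos\theta,\cos\theta'\le\sin\varphi$, and
$$\sqrt{1-h^2}=R\cos\theta+\epsilon,\qquad\sqrt{1-h'^2}=R\cos\theta'+\epsilon',\qquad0\le\epsilon,\epsilon'\le s.\tag{11}$$
Hence
$$|x|+|x'|\lesssim s+\varphi\qquad(T\text{ acute}).\tag{12}$$
This proves (10) for tight triangles too.

Rotate or reflect $T$ so that the third side has direction $0$, and $e,e'$ have directions $\theta'$ and $\theta'+\varphi$. Since $H$ vanishes in direction $0$,
$$H(e^{i\vartheta})=\sin\vartheta\,\big(P\cos(\vartheta-\theta')+Q\sin(\vartheta-\theta')\big),$$
where
$$P=\frac{x}{\sin\theta'},\qquad Q=\frac1{\sin\varphi}\Big(\frac{x'}{\sin\theta}-\frac{x\cos\varphi}{\sin\theta'}\Big).$$
Both are bounded, by (10) and $|\sin\theta-\sin\theta'|\le\varphi$. Thus $\|H\|\lesssim1$. In particular, all angles change by $O(t)$.

**Property 3 when $T$ is not acute.** Every deformed half-side satisfies
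$$h_t^2=h^2(1+2tx_e)\le h^2+2|t|\sqrt{1-h^2}\le1+t^2.$$
If $T_t$ is not acute, this bounds $r(T_t)$. If $T_t$ is acute, one of its angles is $\pi/2+O(t)$. Its circumradius is then $1+O(t^2)$ times the opposite half-side, and the bound again follows.

**Property 3 when $T$ is acute.** By (5),
$$D=\cot\varphi\,(x\cot\theta'+x'\cot\theta).$$
We show that $|D|\lesssim s$.

If $T$ is not tight, then $R<\frac12$ or $\varphi<s$, so $\varphi\lesssim s$. The coefficients in (5) lie in $[0,1]$, and (12) gives the claim.

If $T$ is tight, then $\theta'\ge\pi/4$. So $h'\ge1/(2\sqrt2)>2h_0$, and $u'=-u$. By (11) the main terms cancel:
$$D=u\cot\varphi\;\frac{\epsilon\cos\theta'-\epsilon'\cos\theta}{R\sin\theta\sin\theta'}.$$
Since $\cos\theta,\cos\theta'\le\sin\varphi$, again $|D|\lesssim s$.

Finally, $\log R\le-s^2/2$. So (4) gives
$$\log r(T_t)\le\log R_t\le-\frac{s^2}{2}+Cs|t|+Ct^2\le C't^2.\qquad∎$$

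## 5. Proof of Theorem A

Assume that $B_\infty=L$. Let $\Omega=\mathbb C\setminus A$ be a normalized extremal domain. Let $f:\mathbb D\to\Omega$ be the covering with $f(0)=0$ and $f'(0)>0$, and let $\Gamma$ be its group. Then
$$v_f=1/(\lambda\circ f),\qquad v_f=1/L\ \text{ on the orbit }\Gamma0.\tag{13}$$

By Corollary 2, there is a triangle $T^*$ with vertices in $A$ whose open circumdisc $\Delta^*$ lies in $\Omega$. Label its open sides so that $|e_0|\le|e_1|\le|e_2|$. The side $e_1$ is not a diameter of $\Delta^*$, so $|e_1|<2$. Fix an inverse branch $g$ of $f$ on $\Delta^*$.

**Step 1. Approximation by punctured planes.**

Choose increasing, locally finite sets $A_n\subset A$ that contain the vertices of $T^*$ and are $1/n$-dense in $A$. By (H), the normalized coverings $f_n:\mathbb D\to\mathbb C\setminus A_n$ converge to $f$. Each inverse branch of $f$ on a disc in $\Omega$ is therefore a locally uniform limit of inverse branches of $f_n$. In particular, we have branches $g_n\to g$ on $\Delta^*$.

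Take a Delaunay triangulation of $A_n$, that is, a triangulation of the plane with vertex set $A_n$ whose open circumdiscs miss $A_n$. Since $\Delta^*$ misses $A_n$, we may choose it to contain $T^*$. All circumradii are at most $1+1/n$.

Lift this triangulation by $f_n$. Apply Lemma 3 at $g_n(T^*)$, after scaling by $(1+1/n)^{-1}$, with $h_0$ independent of $n$. We obtain strains $H_n$ with $\|H_n\|\le K$, coefficients $\nu_n$, and fields $X_n=X[\nu_n]$.

Let $\Sigma_n$ be the side of $g_n(e_0)$ opposite to $g_n(T^*)$. There $H_n=0$, and we take the displacement $\xi_n$ that vanishes on $\Sigma_n$.

Pass to a subsequence along which $\nu_n\to\nu$ weak-$*$ and the affine maps $\xi_n\circ g_n|_{T^*}$ converge. By property 2 of Lemma 3 and $|e_1|<2$,
$$\lim_n\xi_n\circ g_n|_{T^*}\ \text{ is a nonzero affine map.}\tag{14}$$
By (Q), $X_n\to X=X[\nu]$ uniformly.

The function $f$ omits two finite values, so it is normal. An asymptotic path of a nonconstant normal function ends at one point, and the asymptotic value is the angular limit there [P2, §9.1]. Hence $g(e_0)$ is a crosscut of $\mathbb D$ with two distinct endpoints. Let $\Sigma$ be its side opposite to $g(T^*)$. Then $\Sigma$ contains a set $U$ of the form required in Lemma 1.

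Each compact subset of $\Sigma$ lies in $\Sigma_n$ for large $n$. To check this, enlarge the set to a connected compact subset of $\Sigma$ containing a point $g(w)$, with $w\in\Delta^*$ beyond $e_0$. This point lies in $\Sigma_n$ for large $n$. Moreover, suppose that $g_n(w_n)\to z\in\mathbb D$ along a subsequence, with $w_n\in e_0$. Then $w_n\to f(z)\in\Omega$, so $z\in g(e_0)$. The compact set therefore eventually misses $g_n(e_0)$, which proves the assertion.

**Step 2. $J(X)=0$ on $\Gamma0\cap\Sigma$.**

The metric $|df_n|^2+2tH_n$ on $\mathbb D$ is flat and has no cone points. Let $F_{n,t}$ be its developing map, chosen to equal $f_n$ on $\Sigma_n$. Let $\Phi_{n,t}$ be the normalized quasiconformal self-map of $\mathbb D$ with the same Beltrami coefficient. Then
$$f_{n,t}=F_{n,t}\circ\Phi_{n,t}^{-1}$$
is holomorphic and locally univalent. By (3) and Lemma 3,
$$b(f_{n,t})\le(1+1/n)(1+Kt^2).$$

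Fix $z\in\Gamma0\cap\Sigma$. For large $n$, the maps $\Phi_{n,t}$ are holomorphic on a fixed neighbourhood of $z$. By (Q) and Cauchy's estimate,
$$v_{f_{n,t}}(\Phi_{n,t}(z))=\frac{(1-|\Phi_{n,t}(z)|^2)\,|f_n'(z)|}{|\Phi_{n,t}'(z)|}=v_{f_n}(z)\big(1-tJ(X_n)(z)+O(t^2)\big),$$
uniformly in $n$. Apply (1) with $B_\infty=L$, let $n\to\infty$, and use (13). This gives
$$1-tJ(X)(z)\le1+O(t^2)$$
for both signs of $t$. Hence $J(X)(z)=0$.

**Step 3. The displacements converge.**

Let $\Delta\subset\Omega$ be a disc, and let $\chi$ be $\xi_n$ composed with an inverse branch of $f_n$ on $\Delta$. Integrating $H_n$ along segments gives
$$\Big|\operatorname{Re}\frac{\chi(w)-\chi(w')}{w-w'}\Big|\le K\qquad(w\ne w'\in\Delta).\tag{15}$$

It follows that $\chi$ differs from a rigid field by $O(K)$ on $\Delta$; this is an elementary form of Korn's inequality. To verify it, translate so that $\Delta=D(0,r)$, where $r\le1$. Subtract a rigid field so that $\chi(0)=0$ and $\chi(r/2)$ is real. Then (15) bounds $\chi(r/2)$, and next $\chi(ir/2)$. Every other point of $\Delta$ sees two of the points $0,r/2,ir/2$ at an angle bounded away from $0$ and $\pi$. So (15) bounds $\chi$ there as well.

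On two overlapping discs with matching branches, the coefficients of the two rigid fields therefore differ by an amount bounded in terms of $K$ and the two discs. On $\Delta^*$ the coefficients are bounded, by (14). Following finite chains of discs from $\Delta^*$ shows that the $\xi_n$ are locally uniformly bounded in $\mathbb D$.

By (6) and Montel's theorem, a subsequence of $\xi_n$ converges locally uniformly to a function $\xi$. It satisfies $\xi_{\bar z}=f'\nu$ and vanishes on $\Sigma$.

For fixed $\gamma\in\Gamma$, cover the closed loop $f([0,\gamma0])$ by a closed chain of discs in $\Omega$, and follow this chain $k$ times. Each circuit changes the coefficients of the rigid field by a bounded amount. Letting $n\to\infty$ for each $k$ gives
$$|\xi(\gamma^k0)|\le C_\gamma(k+1)\qquad(k\ge0).\tag{16}$$

**Step 4. Contradiction.**

By Corollary 2, the orbit $\Gamma0$ accumulates at every point of $\partial\mathbb D$. Step 2 and Lemma 1 give $\xi=f'Y$, with $Y$ continuous on $\overline{\mathbb D}$ and $|Y_{\bar z}|\le K$.

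If $\gamma\in\Gamma$ is hyperbolic, then (13) shows that
$$|f'(\gamma^k0)|=\frac1{L(1-|\gamma^k0|^2)}$$
grows exponentially in $k$. By (16), $Y$ vanishes at the attracting fixed point of $\gamma$. These fixed points are dense in $\partial\mathbb D$, so $Y=0$ on $\partial\mathbb D$.

The Cauchy–Pompeiu formula now gives $|Y(0)|\le2K$. The same argument applies to the pullback of $Y$ by any automorphism of $\mathbb D$. Hence $|Y(z)|\le2K(1-|z|^2)$, and so
$$|\xi(g(w))|\le\frac{2K}{\lambda(w)}\qquad(w\in\Delta^*).$$
By (P), $\lambda\to\infty$ at the three vertices of $T^*$. The affine map $\xi\circ g|_{T^*}$ is therefore zero, contradicting (14).

Thus $B_\infty\ne L$, and Theorem A follows from (2). ∎

## 6. Proof of Theorem C

Suppose that $b(f)=B_m\sup v_f$. After passing to a subgroup of finite index, we may assume that the symmetry group $\Gamma$ is torsion-free. Then $M=\mathbb D/\Gamma$ is a closed surface of genus at least $2$. The function $v_f$ is $\Gamma$-invariant, so it attains its maximum on a set that accumulates at every point of $\partial\mathbb D$.

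The metric $|df|$ descends to a flat metric on $M$ with cone points at the critical points. There is at least one cone point, by Gauss–Bonnet. Take a Delaunay triangulation with the cone points as vertices [MS, §4]. Each triangle is inscribed in an immersed Euclidean disc with no cone point in its interior. A lift of this disc defines an inverse branch of $f$, so every circumradius is at most $b(f)$.

Call a strain *admissible* if every cone angle and every circumradius has zero first variation.

**Step 1. There is a nonzero admissible strain that vanishes near a boundary arc.**

A strain on $M$ has one parameter per edge. Admissibility imposes one linear condition per vertex and one per face. By Euler's formula, the admissible strains form a space of dimension at least $-\chi(M)>0$.

Choose a nonseparating simple closed curve $c$ that misses the vertices and is transverse to the edges. Cut $M$ along $c$ and glue $d$ copies cyclically. This multiplies $-\chi(M)$ by $d$, while one lift of $c$ meets a bounded number of triangles. For large $d$, there is therefore a nonzero admissible strain that vanishes on every triangle meeting this lift. Replace $M$, $\Gamma$ and $c$ by this cover, its group and this lift. Pull the strain back to $\mathbb D$.

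Consider the components of the preimage of $M\setminus c$. Each strained triangle lies in one component, and strained triangles with a common vertex lie in the same one. So the strain remains admissible if it is kept on any union of components and set to zero elsewhere.

Keep it on a single component $W$, and call the result $H$. Let $\nu$ be its coefficient and $X=X[\nu]$. A boundary curve of $W$ is a crosscut with distinct endpoints. On its side $\Sigma$ opposite to $W$ we have $H=0$. Choose the displacement $\xi$ that vanishes on $\Sigma$, and put $\psi=\xi-f'X$.

**Step 2. Periodic approximation.**

The stabilizer of $W$ is finitely generated. By Scott's theorem [S], every finitely generated subgroup of a surface group is an intersection of subgroups of finite index. So the stabilizer is the intersection of a decreasing sequence of finite-index subgroups $\Gamma_k\subset\Gamma$.

Let $H_k$ be the strain kept on $\Gamma_kW$. It is admissible and descends to the closed surface $\mathbb D/\Gamma_k$. The $H_k$ are uniformly bounded, and on each compact set they eventually equal $H$.

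Let $\nu_k$ be their coefficients. Normalize their displacements $\xi_k$ to agree with $\xi$ on one fixed triangle. By (Q), the holomorphic functions $\psi_k=\xi_k-f'X[\nu_k]$ converge locally uniformly to $\psi$.

**Step 3. Integration of $H_k$.**

On $\mathbb D/\Gamma_k$, give the edge $e$ with endpoints $i,j$ the length
$$\ell_e\exp(tx_e+u_i+u_j),$$
where the $x_e$ belong to $H_k$. The derivative of the cone angles with respect to $(u_i)$ is a nonzero multiple of the cotangent Laplacian [BPS]. This is the matrix of the Dirichlet energy of piecewise linear functions, so it is invertible on vectors of sum zero.

The sum of all cone angles is constant, and their $t$-derivatives vanish at the origin. By the implicit function theorem, there are $u_i(t)=O(t^2)$ that keep all cone angles unchanged.

These angles are multiples of $2\pi$. The lifted metric thus has a single-valued developing map $F_t$, which we normalize so that $F_t=f+t\xi_k+O(t^2)$ locally uniformly. Its Beltrami coefficient is $\mu_t=t\nu_k+O(t^2)$. By (Q), (3) and admissibility, the function $f_t=F_t\circ(\Phi^{\mu_t})^{-1}\in\mathcal F_m$ satisfies
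$$f_t=f+t\psi_k+o(t)\ \text{ locally uniformly},\qquad b(f_t)\le b(f)+O(t^2).$$

**Step 4. Contradiction.**

Apply (1) to $f_t$ at a maximum point $z$ of $v_f$, with both signs of $t$. This gives $\operatorname{Re}(\psi_k'(z)/f'(z))=0$. Letting $k\to\infty$ gives the same identity for $\psi$.

At a maximum point, $f''/f'=2\bar z/(1-|z|^2)$. On $\Sigma$ we have $\psi=-f'X$. Hence $J(X)=0$ at every maximum point in $\Sigma$.

Lemma 1 now gives $\xi=f'Y$ with $Y$ continuous. So $\xi$ vanishes at every critical point, that is, at every vertex. Since $\xi$ is affine on each triangle, it vanishes identically. This contradicts $H\ne0$. ∎
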